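\documentclass[12pt]{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\Lyn}{Lyn}
\DeclareMathOperator{\trg}{trg}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\ad}{ad}
\newcommand{\dbZ}{\mathbb{Z}}
\newcommand{\dbF}{\mathbb{F}}
\newcommand{\grn}{\mathfrak{n}}
\newcommand{\grm}{\mathfrak{m}}
\newcommand{\grq}{\mathfrak{q}}
\newcommand{\alp}{\alpha}
\newcommand{\eps}{\epsilon}
\newcommand{\ext}{{\textstyle\bigwedge}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{rems}[thm]{Remarks}
\numberwithin{equation}{section}

\begin{document}

\title[Cohomology rings and Lyndon words]{The cohomology ring of canonical quotients of free groups}
\author{Claude}
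\date{Autonomous unpublished manuscript}

\keywords{Lower $p$-central filtration, Lyndon words, free nilpotent groups, Lie algebra cohomology}
\subjclass[2020]{Primary 20J06, Secondary 12G05, 17B56, 68R15}

\begin{abstract}
Let $S^{[n,p]}$ be the quotient of a free profinite group by the $n$th term of its lower $p$-central filtration.
We extend Efrat's Lyndon basis of $H^2(S^{[n,p]},\dbZ/p)$ to a basis of the whole cohomology ring, for all $n$ and $p$, in terms of the cohomology of a free nilpotent group.
In rank at least $3$, the ring is the tensor product of the latter cohomology with a polynomial algebra if and only if $p$ is odd.
A finite complex built from Lyndon words computes the cohomology in a range of degrees which does not depend on the rank.
For $n\geq5$ we show that a restriction on the degree is necessary at every prime.
\end{abstract}

\maketitle

\section{Introduction}
Fix a prime $p$, an integer $n\geq2$, and a nonempty finite totally ordered set $X$.
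Let $S$ be the free profinite group on $X$.
Its {\bf lower $p$-central filtration} is given by
\[
S^{(1,p)}=S,\qquad S^{(m+1,p)}=(S^{(m,p)})^p[S,S^{(m,p)}],
\]
and we put $S^{[n,p]}=S/S^{(n,p)}$.
Unless indicated otherwise, (co)homology has coefficients in $\dbF_p=\dbZ/p$.

To a word $w$ in $X$ of length $1\leq s\leq n$, Efrat \cite{Efr17} attaches a class $\alp_{w,n}\in H^2(S^{[n,p]})$.
The Magnus coefficients of the subwords of $w$ define a homomorphism $\rho^w$ from $S$ to the group $\mathbb U$ of upper unitriangular matrices of size $s+1$ over $\dbZ/p^{n-s+1}$, and $\alp_{w,n}$ is the pullback of the central extension $\mathbb U\to\mathbb U^{[n,p]}$.
His main theorem says that the $\alp_{w,n}$, with $w$ a Lyndon word of length $\leq n$, form a basis of $H^2(S^{[n,p]})$.
For $p>n$ this space is described by the shuffle algebra \cite{Efr20}, and the duality behind the basis was recently sharpened by Efrat and Ferber Tas \cite{EF26}.
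These results concern degree $2$.

Here we treat all degrees.
Let $N$ be the discrete free nilpotent group of class $n-1$ on $X$, which maps onto $S^{[n,p]}$.
Let $L=\Lyn_{\leq n-1}(X)$ be the set of Lyndon words of length $<n$, and let $r=|L|$.
Then $N$ is the fundamental group of a compact nilmanifold of dimension $r$, so $H^*(N)$ is finite-dimensional.

\begin{mainthm}
\begin{enumerate}
\item[(a)]
The inflation $H^*(S^{[n,p]})\to H^*(N)$ has a canonical graded linear section $a\mapsto\tilde a$.
The products
\[
\tilde a\cdot\prod_{w\in L}\alp_{w,n}^{k_w},
\]
where $k_w\geq0$ and $a$ runs through a basis of $H^*(N)$, form a basis of $H^*(S^{[n,p]})$.
\item[(b)]
If $p$ is odd, then the section is multiplicative.
Thus, as graded algebras,
\[
H^*(S^{[n,p]})\cong H^*(N)\otimes\dbF_p[\alp_{w,n}\mid w\in L].
\]
\item[(c)]
If $p=2$ and $|X|\geq3$, then $H^*(S^{[n,p]})$ is not the tensor product of any finite-dimensional graded algebra with a polynomial algebra on generators of degree $2$.
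\end{enumerate}
\end{mainthm}

In degree $2$, part (a) gives back the Lyndon basis (Remarks \ref{remarks}).
We also describe the multiplication at every prime, including $2$, through an explicit embedding of the ring (Theorem \ref{lifts}).

Next we ask how far $H^*(N)$ can be expressed by words.
Let $\grn$ be the free nilpotent Lie $\dbF_p$-algebra of class $n-1$ on $X$.
It has a basis indexed by $L$, so $H^*(\grn)$ is the cohomology of a finite complex $\ext\grn^\vee$ with a basis indexed by the subsets of $L$.
For $p\geq n$, the dual $\grn^\vee$ is the span of the nonempty words of length $<n$ modulo shuffle products (cf.\ \cite{Efr20}), and the differential is deconcatenation, $w\mapsto-\sum_{w=w'w''}w'\wedge w''$.

\begin{thmA}
If $p>(\lfloor k/2\rfloor-1)(n-2)$, then $H^j(N)\cong H^j(\grn)$ for all $j\leq k$, and
\begin{equation}
\label{dimension}
\dim H^k(S^{[n,p]})=\sum_{j\geq0}\binom{r+j-1}{j}\dim H^{k-2j}(\grn).
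\end{equation}
If $p>\lfloor(k-1)/2\rfloor(n-2)+1$, then the isomorphisms can be chosen to respect products of total degree $\leq k$.
\end{thmA}

These bounds do not involve $X$.
For example, (\ref{dimension}) holds for $k\leq5$ as soon as $p\geq n-1$.
In view of \cite{Efr20}, one would like (\ref{dimension}) to hold in all degrees when $p>n$.
This is false, and no other lower bound on $p$ in terms of $n$ would do.

\begin{thmB}
Let $p$ be any prime, let $n\geq5$, and let $|X|\geq2p+3$.
Then for some $k$ the left side of (\ref{dimension}) is strictly smaller than the right side.
\end{thmB}

The closest earlier results in all degrees concern $n=3$.
In that case the isomorphism in (b) is due to Adem and Pakianathan \cite{AP01}, who also prove (\ref{dimension}) for odd $p>\binom{|X|}2+1$.
For $p=2$, Adem, Karagueuzian and Min\'a\v c \cite{AKM99} show that $H^*(S^{[3,2]})$ is free over a polynomial subalgebra on classes of degree $2$.
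For arbitrary $n$, the module structure underlying (a), and an abstract isomorphism as in (b), can also be reached by verifying the hypotheses of general theorems of Minh--Symonds \cite{MS04} and Weigel \cite{Wei00}.
What we add to these is the explicit basis and multiplication at every prime, part (c), and Theorems A and B.
Lambe and Priddy \cite{LP82} compare a nilpotent group with its Lie algebra at primes which are large in terms of the group, hence of $|X|$.
For free nilpotent groups, Kuz'min and Semenov \cite{KS98} do so in class $2$, and Igusa and Orr \cite{IO01} compute the homology in degree $3$.

Two cases remain undecided here: $|X|=2$ in (c), and $n=4$ in Theorem B.
For $n\leq3$ formula (\ref{dimension}) always holds (\S\ref{examples}).

The proofs go as follows.
Let $C=S^{(n-1,p)}/S^{(n,p)}$, a central subgroup of $S^{[n,p]}$.
We study the multiplication map $N\times C\to S^{[n,p]}$; the use of multiplication by a central subgroup is borrowed from Broto and Henn \cite{BH93}.
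Efrat's theorem at level $n-1$ implies that the Leray--Hirsch theorem applies to this map, and (a) and (b) follow by descent (\S\ref{section lifts}).
For $p=2$, a multiplicative section would impose a condition on a certain derivation of $H^*(N)$, which we refute by Poincar\'e duality (\S\ref{section two}).
Theorem A comes from bounds on the weights in $H^*(\grn)$ (\S\ref{section weights}).
For Theorem B we construct a homology class which is annihilated by a letter $x$ of the Lie algebra, but does not deform to a class fixed by the group element $x$ (\S\ref{section large}).

\section{Words and power series}
From now on $G=S^{[n,p]}$.
For a word $w$ and $\sigma\in S$, let $\eps_w(\sigma)\in\dbZ_p$ be the coefficient of $w$ in the image of $\sigma$ under the {\bf Magnus homomorphism} $S\to\dbZ_p\langle\langle X\rangle\rangle^\times$, $x\mapsto1+x$.
We use the following facts from \cite[Prop.\ 4.1, Lemma 8.1, Th.\ 8.5]{Efr17}, where $1\leq|w|\leq m$.
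\begin{enumerate}
\item[(i)]
The function $\eps_w$ is constant on the cosets of the $(m+1)$st lower central subgroup, and $\eps_w(S^{(m,p)})\subseteq p^{m-|w|}\dbZ_p$.
\item[(ii)]
The maps $\theta_{w,m}=p^{|w|-m}\eps_w\bmod p$, with $w\in\Lyn_{\leq m}(X)$, form a basis of $H^1(S^{(m,p)}/S^{(m+1,p)})$.
\item[(iii)]
For $m\geq2$ one has $\alp_{w,m}=-\trg(\theta_{w,m})$, where $\trg$ is the transgression.
\end{enumerate}

By (ii), the classes $e_w=\theta_{w,n-1}$, $w\in L$, form a basis of $H^1(C)$.
For $I\subseteq L$ let $e_I=\prod_{w\in I}e_w$, in alphabetical order, and let $E\subseteq H^*(C)$ be the span of the $e_I$.
Write $\beta$ for the Bockstein map.
For every $p$, the $e_I$ form a basis of $H^*(C)$ over the polynomial algebra on the $\beta e_w$.
Finally, let $M$ be the preimage of $C$ in $N$.

\begin{lem}
\label{restriction}
Let $w\in L$.
Then $\alp_{w,n}$ inflates to $0$ in $H^2(N)$, and $\res_C\alp_{w,n}=\pm\beta e_w$.
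\end{lem}
\begin{proof}
The group $\mathbb U$ has class $|w|<n$, so $\rho^w$ defines a homomorphism $N\to\mathbb U$.
It splits the pulled back extension, which gives the first assertion.

Consider $f=p^{|w|-n+1}\eps_w\bmod p^2$ on $S^{(n-1,p)}$.
The difference $f(\sigma\sigma')-f(\sigma)-f(\sigma')$ is the sum of the terms $p^{|w|-n+1}\eps_{w'}(\sigma)\eps_{w''}(\sigma')$ over the factorizations $w=w'w''$ into nonempty words.
These are divisible by $p^{n-1}$, by (i), and occur only if $n\geq3$.
Hence $f$ is a homomorphism to $\dbZ/p^2$.
It reduces to $e_w$, and restricts to $p\theta_{w,n}$ on $S^{(n,p)}$.
Now apply (iii) and the naturality of transgression.
\end{proof}

We recall the {\bf Leray--Hirsch theorem}: if $\Gamma\to\bar\Gamma$ is a group epimorphism, and finitely many homogeneous classes in $H^*(\Gamma)$ restrict to a basis of the cohomology of the kernel, then they form a basis of $H^*(\Gamma)$ as an $H^*(\bar\Gamma)$-module.

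\begin{lem}
\label{exterior}
The inflations of the $e_I$, $I\subseteq L$, form a basis of $H^*(M)$.
\end{lem}
\begin{proof}
A finitely generated torsion-free nilpotent group $\Gamma$ of Hirsch length $h$ has $h$ generators, so $\dim H^1(\Gamma)\leq h$.
We claim that in case of equality, $H^*(\Gamma)$ is generated in degree $1$ and has dimension $2^h$.
For $h>0$ choose an infinite cyclic central subgroup $Z$ with $\Gamma/Z$ torsion-free.
Since $\dim H^1(\Gamma/Z)\leq h-1$, this is an equality and $H^1(\Gamma)\to H^1(Z)$ is onto.
The claim follows from Leray--Hirsch and induction.

The group $M$ has finite index in $N$, hence Hirsch length $r$, and it maps onto $C\cong(\dbZ/p)^r$.
So the $e_w$ generate $H^*(M)$, which has dimension $2^r$.
It remains to see that $e_w^2=0$ in $H^2(M)$.
This is automatic for $p$ odd.
For $p=2$ we have $e_w^2=\beta e_w$, which vanishes on $M$ by Lemma \ref{restriction}.
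\end{proof}

\section{Canonical lifts}
\label{section lifts}
Write $\bar g$ for the image in $G$ of $g\in N$, and let
\[
\Delta=\{(g,h)\in N\times N\mid h^{-1}g\in M\},
\]
with its two projections $q_1,q_2\colon\Delta\to N$.
As $C$ is central, there are homomorphisms
\[
\mu\colon N\times C\to G,\ (g,c)\mapsto\bar gc,\qquad
\delta\colon\Delta\to C,\ (g,h)\mapsto\bar h^{-1}\bar g.
\]
The kernel of $q_2$ is $M\times1$.
By Lemma \ref{exterior} and Leray--Hirsch, there are unique linear operators $\kappa_I$ of degree $-|I|$ on $H^*(N)$ such that
\begin{equation}
\label{kappa}
q_1^*a=\sum_{I\subseteq L}q_2^*(\kappa_Ia)\cdot\delta^*e_I.
\end{equation}
Let $R$ be the polynomial algebra over $\dbF_p$ on variables $z_w$, $w\in L$, of degree $2$.
It acts on $H^*(G)$ via $z_w\mapsto\alp_{w,n}$.

\begin{thm}
\label{lifts}
\begin{enumerate}
\item[(a)]
The ring homomorphism $\mu^*\colon H^*(G)\to H^*(N)\otimes H^*(C)$ is injective.
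\item[(b)]
Every $a\in H^*(N)$ is the inflation of a unique $\tilde a\in H^*(G)$ with $\mu^*\tilde a\in H^*(N)\otimes E$.
Explicitly,
\[
\mu^*\tilde a=\sum_{I\subseteq L}\kappa_I(a)\otimes e_I.
\]
\item[(c)]
The map $R\otimes H^*(N)\to H^*(G)$, $z\otimes a\mapsto z\tilde a$, is bijective.
\end{enumerate}
\end{thm}
\begin{proof}
The kernel of $\mu$ is $\{(g,\bar g^{-1})\mid g\in M\}\cong M$, and $1\otimes e_w$ restricts on it to $-e_w$.
By Lemma \ref{exterior} and Leray--Hirsch, every $f\in H^*(N\times C)$ has a unique expansion
\begin{equation}
\label{expansion}
f=\sum_I\mu^*(b_I)\cdot(1\otimes e_I),\qquad b_I\in H^*(G).
\end{equation}
This proves (a).
Restricting (\ref{expansion}) to $N$, we see that the inflation $H^*(G)\to H^*(N)$ is onto.

Define $\pi_1,\pi_2\colon\Delta\times C\to N\times C$ by
\[
\pi_1(g,h,c)=(g,c),\qquad\pi_2(g,h,c)=(h,\delta(g,h)c).
\]
Then $\mu\pi_1=\mu\pi_2$.
The classes $\pi_2^*(1\otimes e_I)$ restrict to a basis of the cohomology of $\ker\pi_1\cong M$, so they form a basis of $H^*(\Delta\times C)$ as a module over $H^*(N\times C)$ via $\pi_1^*$.
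For $f$ as in (\ref{expansion}) we have
\[
\pi_2^*f=\sum_I\pi_1^*\mu^*(b_I)\cdot\pi_2^*(1\otimes e_I).
\]
This equals $\pi_1^*f$ precisely when $b_I=0$ for all $I\neq\emptyset$.
Therefore
\begin{equation}
\label{equalizer}
\mu^*H^*(G)=\ker(\pi_1^*-\pi_2^*).
\end{equation}

For $\Gamma=N,\Delta$, let $R$ act on $H^*(\Gamma\times C)$ via $\mu$ and $\mu\pi_1$, respectively.
By Lemma \ref{restriction}, $z_w$ acts as $\pm1\otimes\beta e_w$ plus terms of positive degree in $H^*(\Gamma)$.
Filtering by this degree, we obtain that
\[
R\otimes(H^*(\Gamma)\otimes E)\to H^*(\Gamma\times C)
\]
is bijective.
The maps $\pi_1^*,\pi_2^*$ are $R$-linear.
Both send $H^*(N)\otimes E$ into $H^*(\Delta)\otimes E$, because $\pi_2^*(1\otimes e_w)=\delta^*e_w\otimes1+1\otimes e_w$.
Hence (\ref{equalizer}) gives an isomorphism
\[
R\otimes\tilde A\xrightarrow{\sim}H^*(G),\qquad\text{where }\tilde A=(\mu^*)^{-1}(H^*(N)\otimes E).
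\]

Inflation to $N$ is onto and kills the $\alp_{w,n}$, $w\in L$, so it maps $\tilde A$ onto $H^*(N)$.
Let $b\in\tilde A$ and write $\mu^*b=\sum_Ia_I\otimes e_I$.
The inflation of $b$ is $a_\emptyset$.
Restricting the equality $\pi_1^*\mu^*b=\pi_2^*\mu^*b$ to $\Delta$ and comparing with (\ref{kappa}), we get $a_I=\kappa_I(a_\emptyset)$.
By (a), $b$ is therefore determined by $a_\emptyset$.
This proves (b) and (c).
\end{proof}

\begin{proof}[Proof of the Main Theorem, (a) and (b)]
Part (a) is Theorem \ref{lifts}(c).
For $p$ odd, $E$ is a subalgebra of $H^*(C)$.
Hence $\tilde A$ is a subalgebra of $H^*(G)$, which inflation maps isomorphically onto $H^*(N)$.
\end{proof}

\begin{rems}
\label{remarks}
(1) For $w\in L$, Lemma \ref{restriction} gives two of the three K\"unneth components of $\mu^*\alp_{w,n}$.
The third is, up to sign, the commutator pairing $(g,c)\mapsto\theta_{w,n}([g,c])$, computed on lifts to $S$.
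So Theorem \ref{lifts} determines the ring $H^*(G)$ from $H^*(N)$ and the $\kappa_I$, also for $p=2$.

(2) Let $w$ be a Lyndon word of length $n$.
Then $\alp_{w,n}\in\tilde A$, that is, $\res_C\alp_{w,n}\in E$.
For $n=2$ this holds since $\alp_{(xy),2}=e_xe_y$.
For $n\geq3$ the group $S^{(n-1,p)}/S^{(n+1,p)}$ is abelian, and by \cite[Th.\ A]{EF26}, $\theta_{w,n}$ kills the $p$th powers of the standard lifts of a basis of $C$; thus $\res_C\alp_{w,n}=0$.
Consequently, the Lyndon basis is the degree $2$ part of a basis as in the Main Theorem.

(3) The condition defining $\tilde a$ is preserved by inflation along the maps which delete letters.
Hence (a) and (b) of the Main Theorem extend to infinite $X$, with $H^*(N)$ replaced by the direct limit over the finite subsets of $X$.
\end{rems}

\section{The case $p=2$}
\label{section two}
In this section $p=2$.
Suppose first that $n\geq3$, and let $x,y,u\in X$ be distinct.
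Define elements of $N$ by
\begin{equation}
\label{yj}
y_0=y,\qquad y_{j+1}=xy_jx^{-1}y_j^{-1}.
\end{equation}
Then $\tau=y_{n-2}$ is central and $\bar\tau\in C$.
The homomorphism $m\colon N\times\dbZ\to N$, $(g,j)\mapsto g\tau^j$, defines an operator $\iota$ of degree $-1$ on $H^*(N)$ by
\[
m^*a=a\otimes1+\iota(a)\otimes\eps,
\]
where $\eps$ generates $H^1(\dbZ)$.

\begin{lem}
\label{obstruction}
Suppose that the inflation $H^*(G)\to H^*(N)$ has a section $s$ which is a homomorphism of graded algebras.
If $a\in H^2(N)$ and $b\in H^*(N)$ satisfy $ab=0$, then $\iota(a)\iota(b)\in aH^*(N)$.
\end{lem}
\begin{proof}
Compose $s$ with the pullback along $N\times\dbZ/2\to G$, $(g,j)\mapsto\bar g\bar\tau^j$.
This gives a ring homomorphism $f\colon H^*(N)\to H^*(N)\otimes\dbF_2[e]$, whose pullback to $N\times\dbZ$ is $m^*$.
Thus
\[
f(b)=b+\iota(b)e+\iota_2(b)e^2+\cdots
\]
for an operator $\iota_2$ of degree $-2$.
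Since $a$ is nilpotent, so is $f(a)$, and the scalar $\iota_2(a)$ must be $0$.
The coefficient of $e^2$ in $f(a)f(b)=0$ is therefore $a\iota_2(b)+\iota(a)\iota(b)$.
\end{proof}

\begin{prop}
\label{pair}
There exist $a\in H^2(N)$ and $b\in H^*(N)$ with $ab=0$ and $\iota(a)\iota(b)\notin aH^*(N)$.
\end{prop}
\begin{proof}
Let $N'$ be the subgroup of $N$ generated by $X'=X\setminus\{y\}$, and let $d$ be its Hirsch length.
It is a retract of $N$, and satisfies Poincar\'e duality in dimension $d$.
Let $W$ be the quotient of $\dbZ\langle X'\rangle$ by the words of length $\geq n-1$.
We let $z\in X'$ act on $W$ as left multiplication by $1+z$.
The group $Q=W\rtimes N'$ has class $\leq n-1$, so there is a homomorphism $\psi\colon N\to Q$ which is the identity on $N'$ and sends $y$ to the empty word in $W$.
It sends $\tau$ to the invariant element $x^{n-2}$ of $W$.

Put $V=H^1(W)=(W/2W)^\vee$.
Let $\gamma\in H^1(Q,W/2W)$ be the class of the cocycle $(w,g)\mapsto w$.
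For $\lambda\in H^j(N',V)$ set
\[
\Phi(\lambda)=\lambda\cup\gamma\in H^{j+1}(Q),
\]
and let $\lambda^0\in H^j(N')$ be the image of $\lambda$ under evaluation at $x^{n-2}$.
Inflations from $N'$ are omitted from the notation.
Since $\gamma$ vanishes on $N'$ and $m^*\psi^*\gamma=\psi^*\gamma+x^{n-2}\eps$, we have
\begin{equation}
\label{Phi}
\res_{N'}\psi^*\Phi(\lambda)=0,\qquad\iota(\psi^*\Phi(\lambda))=\lambda^0.
\end{equation}

Let $t,t'\in V$ be the coefficients of the words $x^{n-2}$ and $ux^{n-3}$, respectively.
The coefficients of the powers of $x$ span a submodule of $V$ on which the letters other than $x$ act trivially.
By inflation from the infinite cyclic quotient $\langle x\rangle$, we obtain a $1$-cocycle $\lambda_1\colon N'\to V$ with value $t$ at $x$ and $0$ at the other letters.

Consider $V$ as a right module.
Both $t\cdot x-t$ and $t'\cdot u-t'$ are the coefficient of $x^{n-3}$.
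Hence $\xi=t\otimes[x]+t'\otimes[u]$ is a $1$-cycle in the bar complex of $N'$.
Let $\lambda_2\in H^{d-1}(N',V)$ be its Poincar\'e dual, and take
\[
a=\psi^*\Phi(\lambda_1),\qquad b=\psi^*\Phi(\lambda_2).
\]

In the Lyndon--Hochschild--Serre spectral sequence of $W\to Q\to N'$, the class $\Phi(\lambda)$ is represented by $\lambda\in E_2^{j,1}$.
Therefore $\Phi(\lambda_1)\Phi(\lambda_2)$ has filtration $d$, and is represented by $\lambda_1\cup\lambda_2\in H^d(N',\ext^2V)$.
The Poincar\'e dual of this element is $\lambda_1\cap\xi$, which is the class of $t\wedge t=0$.
As the filtration ends at $d$, we get $ab=0$.

On the other hand, $\lambda_2^0$ is the Poincar\'e dual of $[x]\in H_1(N')$, and $\lambda_1^0(x)=1$.
So $\lambda_1^0\lambda_2^0\neq0$.
By (\ref{Phi}), $\iota(a)\iota(b)$ restricts nontrivially to $N'$, while $a$ restricts trivially.
\end{proof}

\begin{proof}[Proof of the Main Theorem, (c)]
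Suppose that $H^*(G)=A\otimes R'$, with $A$ finite-dimensional and $R'$ polynomial on generators of degree $2$.
By Theorem \ref{lifts}(c) and comparison of Poincar\'e series, $R'$ has $r$ generators and $\dim A=\dim H^*(N)$.

If $n=2$, then $H^*(G)$ is a polynomial ring, whereas $A^1=H^1(G)$ consists of nilpotent elements.
This is absurd.
Let $n\geq3$.
No nonzero combination of the $\alp_{w,n}$, $w\in L$, is nilpotent, so these classes span a complement of $A^2$ in $H^2(G)$.
Together with $A$ they therefore generate $H^*(G)$.
Hence inflation maps $A$ onto $H^*(N)$, and so isomorphically.
The inverse map is a multiplicative section, contrary to Lemma \ref{obstruction} and Proposition \ref{pair}.
\end{proof}

\section{Weights}
\label{section weights}
The prime $p$ is again arbitrary.
The grading of a Lie algebra induces a grading of its (co)homology, which we call the {\bf weight} and denote by a subscript.
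We write $\gr\Gamma$ for the Lie ring of the lower central series of a group $\Gamma$, so $\gr N\otimes\dbF_p=\grn$.
The following spectral sequence is standard.

\begin{prop}
\label{spectral}
Let $\Gamma$ be a finitely generated nilpotent group with $\gr\Gamma$ torsion-free.
There are an increasing filtration $\Fil_m$ of $H^*(\Gamma)$ and a spectral sequence
\[
E_1^{k,m}=H^k(\gr\Gamma\otimes\dbF_p)_m\ \Longrightarrow\ (\Fil_m/\Fil_{m-1})H^k(\Gamma),
\]
with differentials $d_j\colon E_j^{k,m}\to E_j^{k+1,m-j}$.
Both are multiplicative and natural in $\Gamma$.
\end{prop}
\begin{proof}
The enveloping ring $U(\gr\Gamma)$ maps onto the graded ring of $\dbZ\Gamma$ for the powers of the augmentation ideal.
This map is a rational isomorphism \cite{Qui68} and its source is torsion-free, so it is an isomorphism.
Hence the graded ring of $\dbF_p\Gamma$ is $U(\gr\Gamma\otimes\dbF_p)$.

Let $\Fil_m$ consist of the cochains $\Gamma^k\to\dbF_p$ which vanish on the $(m+1)$st power of the augmentation ideal of $\dbF_p[\Gamma^k]$.
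The union of these subcomplexes is the continuous cochain complex of the pro-$p$ completion of $\Gamma$.
It computes $H^*(\Gamma)$, since $\Gamma$ is finitely generated and nilpotent.
The associated graded complex is the graded dual of the bar complex of $U(\gr\Gamma\otimes\dbF_p)$.
The filtration is exhaustive and bounded below, so its spectral sequence converges.
\end{proof}

For $k\geq1$ put
\[
l_k=\lfloor k/2\rfloor(n-2)+k,\qquad u_k=(k-1)(n-1)+1.
\]
The lower bound below uses the algebra version of Gruenberg's resolution \cite{Gru60}.
For related bounds in the multilinear case, phrased in terms of graph complexes, see \cite{Jon08}.

\begin{prop}
\label{window}
For $k\geq1$, one has $H^k(\grn)_m=0$ unless $l_k\leq m\leq u_k$.
\end{prop}
\begin{proof}
We may work with homology.
Write $U(\grn)=T/J$, where $T=\dbF_p\langle X\rangle$ and $J$ is generated in degrees $\geq n$.
Let $T_+$ be the augmentation ideal, and put $K_{2i}=J^i$, $K_{2i+1}=J^iT_+$.
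These form a descending chain of graded left ideals, each of which is free over $T$, and $JK_j=K_{j+2}$.
So the modules $K_j/K_{j+2}$ form a free $U(\grn)$-resolution of $\dbF_p$.
Hence $H_k(\grn)$ is a subquotient of $K_k$, which lies in degrees $\geq l_k$.

Now let $m>u_k$.
We show that every product $z_1\wedge\cdots\wedge z_k$ of homogeneous elements, of total weight $m$, is a boundary.
We use induction on the weight of $z_1$.
If the product is nonzero, then all factors have weight $\leq n-1$, so $z_1$ has weight $\geq2$.
We may thus assume that $z_1=[x,z]$ with $x\in X$.
Any two of $z,z_2,\ldots,z_k$ have total weight at least $m-1-(k-2)(n-1)\geq n$, so they commute.
The boundary of $x\wedge z\wedge z_2\wedge\cdots\wedge z_k$ is therefore, up to sign,
\[
z_1\wedge\cdots\wedge z_k+\sum_{i=2}^kz\wedge z_2\wedge\cdots\wedge[x,z_i]\wedge\cdots\wedge z_k.
\]
The induction hypothesis applies to the terms of the sum.
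\end{proof}

\begin{proof}[Proof of Theorem A]
Let $\zeta\in\dbZ$ be a primitive root modulo $p$.
The endomorphism $x\mapsto x^\zeta$ ($x\in X$) of $N$ acts on $E_1^{*,m}$ as $\zeta^m$.
Hence $d_j=0$ unless $p-1$ divides $j$.
By Proposition \ref{window}, a nonzero $d_j$ leaving degree $i$, with $1\leq i\leq k$, thus requires
\[
p-1\leq j\leq u_i-l_{i+1}=(\lfloor i/2\rfloor-1)(n-2)-1.
\]
This contradicts the first hypothesis.
So $E_1=E_\infty$ in degrees $\leq k$, and (\ref{dimension}) follows from Theorem \ref{lifts}(c).

The second hypothesis implies the first, and says that $u_i-l_i<p-1$ for $1\leq i\leq k$.
For $m\leq u_i$ let $A^i_m$ be the generalized $\zeta^m$-eigenspace of the above endomorphism in $\Fil_mH^i(N)$.
No smaller weight congruent to $m$ modulo $p-1$ occurs in degree $i$, so $A^i_m$ maps isomorphically onto $H^i(\grn)_m$.
Since $u_i+u_j\leq u_{i+j}$, we have $A^i_mA^j_{m'}\subseteq A^{i+j}_{m+m'}$ for $i+j\leq k$.
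These spaces therefore split the filtration multiplicatively.
\end{proof}

\section{Large degrees}
\label{section large}
In this section $n\geq5$ and $q=2p-1$.
We fix distinct letters $x,y,u,v_0,\ldots,v_q$ of $X$.
Put $X'=X\setminus\{x,y\}$, and let $\grn'$ be the subalgebra of $\grn$ generated by $X'$.

Let $W$ and $\bar W$ be the quotients of $\dbF_p\langle X'\rangle$ by the words of length $\geq n-1$ and $\geq n-2$, respectively.
They are $\grn'$-modules by left multiplication.
Let $D$ be the endomorphism of $W\oplus\bar W$ which is the projection $W\to\bar W$ on $W$, and is $0$ on $\bar W$.
Let $D_j$ be the coefficient of $t^j$ in the automorphism of $\ext(W\oplus\bar W)$ induced by $1+tD$.
The $D_j$ commute with $\grn'$, the map $D_1$ is a derivation, and $D_iD_j=\binom{i+j}iD_{i+j}$.
In particular,
\begin{equation}
\label{divided}
D_{p-1}D_j=0\quad(1\leq j<p),\qquad D_{p-1}D_p=D_q.
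\end{equation}

Let $b=u^{n-4}\in W$.
The words $b,zb,z'zb$, with $z,z'\in X'$, form a basis of a submodule $B$ of $W$.
Its image $\bar B$ in $\bar W$ has the basis $\bar b,z\bar b$.
Let $\omega$ generate the top exterior power of $B$.
It is annihilated by $\grn'$.

\begin{lem}
\label{no solution}
There is no $h\in\ext^{\dim B-q}W\otimes\ext^q\bar W$ such that
\[
D_1h=0,\qquad v_0h=D_q\omega,\qquad v_1h=\cdots=v_qh=0.
\]
\end{lem}
\begin{proof}
Suppose that $h$ exists.
The projection onto $B\oplus\bar B$ which kills the words not ending in $b$ commutes with $D$ and with every $v_i$.
So we may assume that $h\in\ext^{\dim B-q}B\otimes\ext^q\bar B$.
Note that $[v_i,v_j]h=0$, since $\grn'$ annihilates $D_q\omega$.

Let $\Omega=v_0b\wedge\cdots\wedge v_qb$.
We write $\Omega_i$ and $\Omega_{ij}$ for this product with the indicated factors omitted.
Then $\Omega_i\wedge h=\omega\wedge h_i$ with $h_i\in\ext^q\bar B$, and $\Omega\wedge h=0$.
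Applying $D_1$ to the last equality gives
\[
\sum_i(-1)^iv_i\bar b\wedge h_i=0.
\]
On $\ext\bar B$, the letter $v_i$ acts as contraction with the coefficient of $\bar b$, followed by multiplication by $v_i\bar b$.
Contracting the displayed equality therefore gives $\sum_i(-1)^iv_ih_i=0$.
By the Leibniz rule,
\begin{equation}
\label{Leibniz}
0=\sum_i(-1)^iv_i(\Omega_i\wedge h)=\Bigl(\sum_i(-1)^iv_i\Omega_i\Bigr)\wedge h+\Omega_0\wedge D_q\omega.
\end{equation}
Since $[v_i,v_j]$ annihilates every $v_lb$, we have
\[
\sum_i(-1)^iv_i\Omega_i=\sum_{i<j}\pm([v_i,v_j]b)\wedge\Omega_{ij}=\sum_{i<j}\pm[v_i,v_j](b\wedge\Omega_{ij}).
\]
So the first term on the right of (\ref{Leibniz}) is $\sum_{i<j}\pm[v_i,v_j](b\wedge\Omega_{ij}\wedge h)$.
This vanishes, because $b\wedge\Omega_{ij}\wedge h\in\omega\wedge\ext^q\bar B$ and commutators annihilate $\bar B$.
But the second term is $\pm\omega\wedge v_1\bar b\wedge\cdots\wedge v_q\bar b\neq0$, a contradiction.
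\end{proof}

Let $\grm$ be the ideal of $\grn$ generated by $X\setminus\{x\}$, so $\grn=\grm\oplus\dbF_px$.
By Lazard elimination \cite[Ch.\ 0]{Reu93}, $\grm$ is the free Lie algebra on the elements
\[
z_j=(\ad x)^jz,\qquad z\in X\setminus\{x\},\ j\geq0,
\]
modulo the Lie monomials of weight $\geq n$, where $z_j$ has weight $j+1$.
The same holds over $\dbZ$.
Let $g$ be the automorphism of $\grm$ given by $z_j\mapsto z_j+z_{j+1}$.
We grade $\grm$ by the number of occurrences of $x$, called the {\bf $x$-degree}.
On $\ext\grm$, the operator $\ad x$ raises it by $1$, and $g-1-\ad x$ raises it by at least $2$.

\begin{prop}
\label{strict}
On $H_*(\grm)$ one has $\dim\ker(g-1)<\dim\ker(\ad x)$.
\end{prop}
\begin{proof}
The lowest homogeneous components of the elements of $\ker(g-1)$ span a subspace of $\ker(\ad x)$, of the same dimension as $\ker(g-1)$.
So it suffices to find a class of $x$-degree $0$ in $\ker(\ad x)$ which is not the component of $x$-degree $0$ of a $g$-invariant class.

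Identify $W$ with a subspace of $\grm$ by $w\mapsto\ad(w)y$.
Then $b$ has weight $n-3$, and the other basis elements of $B$ have weight $\geq n-2$.
As $2n-5\geq n$, the subspace $B$ is abelian, and $B\rtimes\grn'$ is a subalgebra of $\grm$.
Let $\nu$ generate the top exterior power of $\grn'$.
By nilpotency, $\xi=\nu\wedge\omega$ is a cycle.
For $z$ in a homogeneous basis of $\grn'$ containing $X'$, let $\nu_z$ be the contraction of $\nu$ with the corresponding coordinate.
Put
\[
\eta=\nu_{v_0}\wedge\omega.
\]
This is the contraction of $\xi$ with the coefficient of $v_0$, which is a character of $\grn$.
So $\eta$ is a cycle, of $x$-degree $0$.

The derivation of $\grn$ which sends $v_0$ to $x$, and the other letters to $0$, maps $\xi$ to a cycle of the form $x\wedge\eta+\xi'$ with $\xi'\in\ext\grm$.
Taking its boundary gives $(\ad x)\eta=\pm\partial\xi'$.
Thus $[\eta]\in\ker(\ad x)$.

Now let $\grq=(W\oplus\bar W)\rtimes\grn'$, with $W\oplus\bar W$ abelian.
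The $D_j$ extend to chain maps of $\ext\grq$, linear over $\ext\grn'$.
Define $\psi\colon\grm\to\grq$ by
\[
z_0\mapsto z\ \ (z\in X'),\qquad y_0\mapsto1\in W,\qquad y_1\mapsto1\in\bar W,
\]
and by $0$ on the remaining generators.
This is well defined, since the monomials of weight $\geq n$ go to $0$.
Checking on generators shows that $\psi g=(\sum_jD_j)\psi$ on $\ext\grm$.
Moreover, $\psi$ turns the $x$-degree into the number of factors from $\bar W$.

Suppose that $[\eta]+[\eta_1]+[\eta_2]+\cdots$ is $g$-invariant, where $\eta_j$ is a cycle of $x$-degree $j$.
Applying $\psi$ and taking $x$-degree $p$, we find a chain $\theta$ with
\[
D_p\psi\eta+\sum_{j=1}^{p-1}D_j\psi\eta_{p-j}=\partial\theta.
\]
By (\ref{divided}), this implies that
\begin{equation}
\label{boundary}
\nu_{v_0}\wedge D_q\omega=\partial D_{p-1}\theta.
\end{equation}
The boundary map of $\grq$ preserves the numbers of factors from $W$ and from $\bar W$.
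Passing to a homogeneous component of $\theta$, we may assume in (\ref{boundary}) that $D_{p-1}\theta=\nu\wedge h$, with $h\in\ext^{\dim B-q}W\otimes\ext^q\bar W$.
By (\ref{divided}) again, $D_1h=0$.
Finally, $\partial(\nu\wedge h)=\pm\sum_z\nu_z\wedge zh$, and the $\nu_z$ are linearly independent.
So (\ref{boundary}) shows that $h$ or $-h$ solves the equations of Lemma \ref{no solution}, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $K$ be the kernel of the exponent sum of $x$ on $N$.
It is generated by the commutators $z_j$, $z\in X\setminus\{x\}$, defined as in (\ref{yj}).
Iterated commutators of weight $\geq n$ in these elements are trivial.
Hence the integral form of $\grm$ maps onto $\gr K$.
Both have rank $r-1$ and the former is torsion-free, so this is an isomorphism.
Since $xz_jx^{-1}=z_{j+1}z_j$, conjugation by $x$ induces $g$ on $\gr K\otimes\dbF_p=\grm$.

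By Proposition \ref{spectral}, $H^*(K)$ has an $x$-stable filtration whose associated graded module is a subquotient of $H^*(\grm)$.
For an operator on a finite-dimensional space, the kernel and the cokernel have the same dimension.
This dimension therefore does not increase on passing to a subquotient, and it is subadditive in exact sequences.
Combining this with the Wang sequences of $N/K\cong\dbZ$ and $\grn/\grm\cong\dbF_p$, and with the dual of Proposition \ref{strict}, we obtain
\[
\begin{split}
\dim H^*(N)&=2\dim H^*(K)^x\leq2\dim H^*(\grm)^g\\
&<2\dim\ker\bigl(\ad x\mid H^*(\grm)\bigr)=\dim H^*(\grn).
\end{split}
\]
By Proposition \ref{spectral}, $\dim H^j(N)\leq\dim H^j(\grn)$ for all $j$, and we have shown that the inequality is strict for some $j=k$.
Now apply Theorem \ref{lifts}(c).
\end{proof}

\section{Examples: The cases $n\leq3$ and $n=6$}
\label{examples}
Let $\grn_\dbZ=\gr N$ be the free nilpotent Lie ring.
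For $n=2$ one clearly has $H_*(N,\dbZ)\cong H_*(\grn_\dbZ,\dbZ)$, and for $n=3$ this is the theorem of Kuz'min and Semenov \cite{KS98}.
By the Main Theorem, (\ref{dimension}) therefore holds for $n\leq3$ with no condition on $p$, $k$ or $X$.

Next let $n=6$ and $|X|=2$.
Then $r=2+1+2+3+6=14$, and $\dim H^2(\grn)=9$ is the number of Lyndon words of length $6$.
The groups $H_j(N,\dbZ)$, $j\leq3$, are free abelian \cite{IO01}.
Theorem A with $k=3$ applies to all primes, so $\dim H^3(\grn)$ is independent of $p$, and $H_3(\grn_\dbZ,\dbZ)$ is torsion-free.
A computer calculation of Romanovskii \cite{Rom19} gives $H_4(\grn_\dbZ,\dbZ)\cong\dbZ^{85}\oplus\dbZ/7$.
For $p\geq5$, Theorem A now yields
\[
\dim H^4(S^{[6,p]})=\binom{15}2+14\cdot9+\dim H^4(\grn)=
\begin{cases}
317,&p=7,\\
316,&p\neq7.
\end{cases}
\]
Thus, unlike the Lyndon basis of $H^2$, a basis of $H^4(S^{[n,p]})$ cannot in general be indexed by a set which depends only on $X$ and $n$.

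\end{document}
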